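\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage[noadjust]{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\CID}{\mathcal{C}_{\mathrm{ID}}}

\begin{document}

\title{Identification via Multiple-Access Channels:\\ Exact Thresholds for the Strong Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The identification capacity of a single-user memoryless channel equals its Shannon capacity whenever the probabilities $\epsilon$ of missed and $\lambda$ of false identification satisfy $\epsilon+\lambda<1$. For multiple-access channels, the identification and transmission regions are known to agree when both errors vanish. We determine how far this agreement extends. It holds for every $K$-user discrete memoryless channel if $\epsilon+K\lambda<1$, and a single deterministic channel shows that this condition cannot be weakened. For the two-user Gaussian channel we find the identification region for all $\epsilon+\lambda<1$. It is the usual pentagon if $\epsilon+2\lambda<1$ or $\epsilon+\lambda<3/4$, and otherwise it is the whole rectangle of single-user capacities. These results follow from an exact $n$-letter characterization, whose converse rests on a one-sided form of channel resolvability.
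\end{abstract}

\section{Introduction}
In the identification problem of Ahlswede and Dueck \cite{AD}, the receiver does not have to recover the message. It selects one message and has to decide whether that one was sent. With randomized encoding, about $\exp(e^{nC})$ messages can be identified in $n$ uses of a channel of Shannon capacity $C$. A code has two error probabilities: the probability $\epsilon$ of rejecting the message that was sent, and the probability $\lambda$ of accepting one that was not. If $\epsilon+\lambda\ge1$, a coin toss meets both requirements. Han and Verd\'u \cite{HV92} proved the strong converse, which says that the rate $C$ cannot be exceeded for any $\epsilon+\lambda<1$. Their method grew into the theory of channel resolvability \cite{HV93}, and it was refined in \cite{Steinberg,Hayashi,Oohama,Watanabe}.

The corresponding question for the multiple-access channel (MAC) is whether the identification region equals the transmission region throughout the range $\epsilon+\lambda<1$, and if not, where the equality ends. Steinberg \cite{Steinberg} established the equality for vanishing errors. For transmission, the MAC has a strong converse, proved by Dueck \cite{Dueck} and Ahlswede \cite{Ahlswede} for finite alphabets and by Fong and Tan \cite{FT} for Gaussian noise. One might therefore expect the same for identification. The closest earlier work that we know of is by Oohama \cite{OohamaMAC}, who bounded the two error probabilities through a resolvability problem for the MAC and concluded that the regions agree for channels with the strong converse property.\footnote{With the error criteria of Section~\ref{sec_prob}, such an equality cannot cover the whole range $\epsilon+\lambda<1$; see Proposition~\ref{prop_rect}. We have not compared the conventions of \cite{OohamaMAC} with ours in detail, and we use no result from that paper.}

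In this paper we show that the equality ends strictly inside the nontrivial range, and we locate the threshold. It holds for all $K$-user discrete memoryless MACs if and only if
\begin{align}
\epsilon+K\lambda<1.\label{e_thr}
\end{align}
For the two-user Gaussian MAC it survives somewhat longer, and then the sum-rate constraint disappears all at once. The reason is that a decoder for transmission must hear all the users in the same block. An identification test can instead let a user pass unchecked in the blocks where that user is not heard. The users may then take turns at random, at a cost in $\lambda$ but not in rate.

The main step of the converse is to show that, for some message tuple, the probability of accepting \emph{while a given user is unheard} is at most about $\lambda$. For this we approximate the output distribution from below by a minimum of several sample averages. The resulting $n$-letter condition is then reduced to a single letter, by concentration in the Gaussian case, and by reverse hypercontractivity \cite{MOS,LHV} and wringing \cite{Dueck,Ahlswede} in the discrete case.

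Section~\ref{sec_prob} defines the problem and gives the $n$-letter characterization. Section~\ref{sec_pre} collects the tools. Section~\ref{sec_main} contains the single-letter results, Section~\ref{sec_proof} the remaining proofs, and Section~\ref{sec_dis} the cases that are left open.

\section{Problem Formulation}\label{sec_prob}
We consider two kinds of memoryless channel. A \emph{discrete} MAC is a kernel $W(y|x_1,\dots,x_K)$ on finite alphabets. Its capacity region $\cC$ for transmission under average error is the compact convex set of $R\ge0$ such that
\begin{align}
\sum_{k\in T}R_k\le I(X_T;Y|X_{T^c},U)\quad\text{for all }T\subseteq[K]:=\{1,\dots,K\},\label{e_cap}
\end{align}
for some finitely valued $U$ and some inputs that are independent given $U$. We write $C_k$ for the largest capacity that user $k$ has when the other users send fixed symbols. The \emph{Gaussian} MAC is
\begin{align}
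\bY=\bX_1+\bX_2+\bZ,\qquad \bZ\sim\mathcal N(0,I_n),
\end{align}
where every input word must satisfy $\|\bx_k\|^2\le nP_k$. Here $C_k=\frac12\log(1+P_k)$, $C_{12}=\frac12\log(1+P_1+P_2)$, and $\cC$ is the pentagon defined by $0\le R_k\le C_k$ and $R_1+R_2\le C_{12}$. In both cases we assume that every $C_k$ is positive.

An identification code of blocklength $n$ has two ingredients:
\begin{enumerate}
\item for each user $k$ and each message $m_k\in[N_k]$, a distribution on the input words of that user;
\item for each tuple $m=(m_1,\dots,m_K)$, a set $D_m$ of output words on which $m$ is accepted.
\end{enumerate}
The users draw their words independently. Let $\Prb_m$ be the joint law of the inputs and the output when $m$ is sent. The error probabilities are
\begin{align}
\epsilon_n=\max_m\Prb_m[\bY\notin D_m],\qquad
\lambda_n=\max_{m'\ne m}\Prb_{m'}[\bY\in D_m].
\end{align}
Fix $\epsilon,\lambda\ge0$ with $\epsilon+\lambda<1$. A vector $R\in(0,\infty)^K$ is achievable if some sequence of codes satisfies
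\begin{align}
\liminf_{n\to\infty}\frac1n\log\log N_k\ge R_k\ \ (k\in[K]),\qquad
\limsup_{n\to\infty}\epsilon_n\le\epsilon,\qquad\limsup_{n\to\infty}\lambda_n\le\lambda .
\end{align}
The identification region $\CID(\epsilon,\lambda)$ is the closure of the set of achievable vectors.

By a \emph{product input} we mean independent random input words $\bX_1,\dots,\bX_K$, with arbitrary dependence across time. Given a product input and a rate vector $R$, define
\begin{align}
\imath_k(\bx_k;\by)=\log\frac{p(\by|\bx_k)}{p(\by)},\qquad
\sH=\{k\in[K]:\imath_k(\bX_k;\bY)>nR_k\}.
\end{align}
Here $p(\by|\bx_k)$ is the output density averaged over the other users, and $\imath_k=-\infty$ when $p(\by)=0$. We call $\sH$ the set of \emph{heard} users. Let
\begin{align}
\Lambda_n(R,\epsilon)=\inf\ \max_{k\in[K]}\E\big[A\,1\{k\notin\sH\}\big].\label{e_Lambda}
\end{align}
The infimum is over product inputs and over random variables $A\in[0,1]$, defined jointly with them and with $\bY$, such that $\E A\ge1-\epsilon$. Replacing $A$ by $A+c(1-A)$ for a suitable $c\in[0,1]$ shows that $\Lambda_n$ is $1$-Lipschitz in $\epsilon$.

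\begin{thm}\label{thm_gen}
For every discrete or Gaussian MAC and all $\epsilon+\lambda<1$, the region $\CID(\epsilon,\lambda)$ is the closure of
\begin{align}
\Big\{R\in(0,\infty)^K:\ \limsup_{n\to\infty}\Lambda_n(R,\epsilon)\le\lambda\Big\}.\label{e_gen}
\end{align}
\end{thm}

The proof is in Sections~\ref{sec_conv} and~\ref{sec_dir}. The formula is not computable as it stands. Its use is that it reduces the problem to the question of which laws $\sH$ can have.

\section{Preliminaries}\label{sec_pre}
\subsection{Notation}
Logarithms are natural, and boldface letters are words of length $n$. For $T\subseteq[K]$ we write $\bX_T=(\bX_k)_{k\in T}$, and $\bX=\bX_{[K]}$. The law of $\bX_k$ is $Q_k$, and $Q_T=\otimes_{k\in T}Q_k$. The output law given $\bX=\bx$ is $W_\bx$. For a measure $\pi$ we write $\pi(f)=\int f\,d\pi$. The symbols $o_P$ and $O_P$ refer to convergence and boundedness in probability.

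\subsection{Information densities}
We use two standard estimates. Since $\int e^{\imath_k(\bx_k;\by)}Q_k(d\bx_k)\le1$, Markov's inequality gives
\begin{align}
Q_k\{\bx_k:\imath_k(\bx_k;\by)>nR_k\}\le e^{-nR_k}\quad\text{for every }\by.\label{e_markov}
\end{align}
Next, suppose that $\mathcal L(\by)$ is a list of input words with $Q_k(\mathcal L(\by))\le\beta$ for every $\by$. On the event $k\notin\sH$ we have $p(\by|\bx_k)\le e^{nR_k}p(\by)$, and therefore, as in \cite{VH},
\begin{align}
\Prb[\bX_k\in\mathcal L(\bY),\ k\notin\sH]\le\beta e^{nR_k}.\label{e_list}
\end{align}

Together with Theorem~\ref{thm_gen}, this recovers the known inclusion
\begin{align}
\cC\subseteq\CID(0,0)\subseteq\CID(\epsilon,\lambda).\label{e_incl}
\end{align}
Indeed, take transmission codes with rates $R_k'>R_k$ and vanishing average error, and let $\bX_k$ be the codeword of a uniform message. Let $\mathcal L(\by)$ consist of the decoded codeword if it belongs to only one message, and be empty otherwise. Messages that share a codeword have average error at least $1/2$, so $\bX_k\in\mathcal L(\bY)$ with probability tending to one. By \eqref{e_list}, all users are heard with probability tending to one, and we can take $A=1$.

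\subsection{Reverse hypercontractivity}
Let $\pi=\pi_1\otimes\dots\otimes\pi_n$ be a product probability measure on a finite set $\mathcal Y^n$. Regard $\pi_i$ as the operator that averages over the $i$th coordinate, and put
\begin{align}
T_t=\bigotimes_{i=1}^n\big(e^{-t}\,\mathrm{Id}+(1-e^{-t})\pi_i\big).\label{e_semi}
\end{align}
\begin{lem}[\cite{MOS}]\label{lem_rhc}
If $q<p<1$ and $t\ge\log\frac{1-q}{1-p}$, then $\|T_tf\|_{L^q(\pi)}\ge\|f\|_{L^p(\pi)}$ for all $f\ge0$, where $\|g\|_{L^0(\pi)}=e^{\pi(\log g)}$.
\end{lem}
For an indicator function $f$ and $t>0$, the choice $q=0$, $p=1-e^{-t}$ gives
\begin{align}
\pi(\log T_tf)\ge\frac{\log\pi(f)}{1-e^{-t}}\ge\Big(1+\frac1t\Big)\log\pi(f).\label{e_rhc}
\end{align}

\section{Main Results}\label{sec_main}
We begin with a scheme that works on every two-user channel, and then treat Gaussian and discrete channels in turn. Define
\begin{align}
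\psi(\epsilon)=\max\Big\{\frac{1-\epsilon}2,\ \frac34-\epsilon\Big\},
\end{align}
and note that $\psi(\epsilon)<1-\epsilon$ for every $\epsilon<1$.

\begin{prop}\label{prop_rect}
For every two-user discrete or Gaussian MAC, if $\lambda\ge\psi(\epsilon)$, then
$[0,C_1]\times[0,C_2]\subseteq\CID(\epsilon,\lambda)$.
\end{prop}
\begin{proof}
Let $a_2$ be a symbol of user 2 that gives user 1 the capacity $C_1$, and define $a_1$ symmetrically. In the Gaussian case $a_1=a_2=0$. Fix $0<R_k<R_k'<C_k$. Give user $k$ a single-user code of rate $R_k'$ whose maximal error vanishes when the other user sends its fixed symbol. We may assume that the codewords are distinct and differ from $(a_k,\dots,a_k)$.

Each user tosses a private fair coin. On heads it sends a uniformly chosen codeword, and on tails it sends $(a_k,\dots,a_k)$. Let $F_k$ be the event that only user $k$ gets heads, so that $\Prb[F_k]=1/4$. Applying \eqref{e_list} to the single-user decoder gives $\Prb[F_k,\ k\notin\sH]\to0$.

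Let $A=u$ on $F_1\cup F_2$ and $A=v$ elsewhere. Then
\begin{align}
\E A=\frac{u+v}2,\qquad \E[A\,1\{k\notin\sH\}]\le\frac u4+\frac v2+o(1).
\end{align}
Take $(u,v)=(1,1-2\epsilon)$ if $\epsilon\le1/2$, and $(u,v)=(2-2\epsilon,0)$ otherwise. In both cases $\E A=1-\epsilon$ and $u/4+v/2=\psi(\epsilon)$. Theorem~\ref{thm_gen} completes the proof.
\end{proof}

\subsection{Gaussian channels}
On the Gaussian channel, tossing coins is the best that the users can do. Above the sum capacity, whether a user is heard is constrained by two events, each of which depends on one input only.

\begin{lem}\label{lem_gauss}
Fix $R_1,R_2>0$ and any sequence of product inputs for the Gaussian MAC.
\begin{enumerate}
\item If $R_k>C_k$, then $\Prb[k\in\sH]\to0$.
\item If $R_1+R_2>C_{12}$, there are events $B_1$ and $B_2$, determined by $\bX_1$ and $\bX_2$ respectively, such that outside an event of vanishing probability
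\begin{align}
\{1\in\sH\}\subseteq B_1\cap B_2^c,\qquad\{2\in\sH\}\subseteq B_1^c\cap B_2 .\label{e_B}
\end{align}
\end{enumerate}
\end{lem}

This determines the identification region at every error level.

\begin{thm}\label{thm_gauss}
For the two-user Gaussian MAC and $\epsilon+\lambda<1$,
\begin{align}
\CID(\epsilon,\lambda)=
\begin{cases}
\cC,&\text{if }\epsilon+2\lambda<1\text{ or }\epsilon+\lambda<\frac34,\\[2pt]
[0,C_1]\times[0,C_2],&\text{otherwise.}
\end{cases}
\end{align}
\end{thm}
\begin{proof}
The first case is the case $\lambda<\psi(\epsilon)$. Achievability follows from \eqref{e_incl} and Proposition~\ref{prop_rect}. For the converse, let $R$ belong to \eqref{e_gen}, and choose inputs and weights $A$ that attain the infimum \eqref{e_Lambda} up to $o(1)$. For each $k$,
\begin{align}
\lambda+o(1)\ge\E[A\,1\{k\notin\sH\}]\ge1-\epsilon-\Prb[k\in\sH].\label{e_single}
\end{align}
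Since $\epsilon+\lambda<1$, the first part of Lemma~\ref{lem_gauss} gives $R_k\le C_k$.

Suppose now that $R_1+R_2>C_{12}$. By \eqref{e_B}, the probability that both users are heard vanishes. Hence
\begin{align}
2\lambda+o(1)\ge\sum_{k=1}^2\E[A\,1\{k\notin\sH\}]\ge1-\epsilon-o(1).
\end{align}
The events $B_1$ and $B_2$ are independent, so with $b_k=\Prb[B_k]$,
\begin{align}
\Prb[1\in\sH]\,\Prb[2\in\sH]\le b_1(1-b_1)\,b_2(1-b_2)+o(1)\le\frac1{16}+o(1).
\end{align}
Thus one of the users is heard with probability at most $1/4+o(1)$, and \eqref{e_single} gives $\lambda\ge3/4-\epsilon$. Together these bounds show that $\lambda\ge\psi(\epsilon)$.
\end{proof}

\subsection{Discrete memoryless channels}
For discrete channels we use the following form of the Dueck--Ahlswede strong converse. We prove it in Section~\ref{sec_dmc}, since we need it for any number of users and for subsets of them.

\begin{lem}\label{lem_dmc}
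Fix a discrete MAC, a vector $R\in(0,\infty)^K$, a nonempty set $S\subseteq[K]$ and $\delta>0$. Suppose that for infinitely many $n$ some product input satisfies $\Prb[S\subseteq\sH]\ge\delta$. Then the vector that equals $R$ on $S$ and zero elsewhere belongs to $\cC$.
\end{lem}

\begin{thm}\label{thm_dmc}
Let $K\ge2$ and $\epsilon+\lambda<1$.
\begin{enumerate}
\item If $\epsilon+K\lambda<1$, then $\CID(\epsilon,\lambda)=\cC$ for every $K$-user discrete MAC.
\item There is a deterministic $K$-user MAC for which $\CID(\epsilon,\lambda)\ne\cC$ whenever $\epsilon+K\lambda\ge1$.
\item Every discrete MAC satisfies $\CID(\epsilon,\lambda)\subseteq\prod_k[0,C_k]$. Equality holds if $K=2$ and $\lambda\ge\psi(\epsilon)$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $R$ belong to \eqref{e_gen}, and choose nearly optimal inputs and weights in \eqref{e_Lambda}. For every nonempty $S\subseteq[K]$,
\begin{align}
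\Prb[S\subseteq\sH]\ge\E A-\sum_{k\in S}\E[A\,1\{k\notin\sH\}]\ge1-\epsilon-|S|\lambda-o(1).
\end{align}
Lemma~\ref{lem_dmc} with $S=[K]$, together with \eqref{e_incl}, gives part 1. With $S=\{k\}$ the lemma gives $R_k\le C_k$, and Proposition~\ref{prop_rect} then gives part 3.

For part 2, let the input of user $k$ be a pair $(s_k,b_k)\in[K]\times\{0,1\}$. Let $j\in[K]$ be congruent to $s_1+\dots+s_K$ modulo $K$. The output is the string $b_1\cdots b_K$ with its $j$th bit deleted. There are $2^{K-1}$ outputs, so every point of $\cC$ satisfies $\sum_kR_k\le(K-1)\log2$.

Let each user choose $s_k$ uniformly, keep it fixed during the block, and send independent uniform bits. Then $j$ is uniform on $[K]$ and constant during the block. If $j\ne k$, the word $\bX_k$ is determined by $\bY$, $j$ and $s_k$. It therefore lies in a list of at most $K^2$ words, each of probability $2^{-n}/K$. By \eqref{e_list},
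\begin{align}
\Prb[k\notin\sH]\le\frac1K+o(1)\quad\text{whenever }R_k<\log2 .
\end{align}
The constant weight $A=1-\epsilon$ gives $\limsup_n\Lambda_n(R,\epsilon)\le(1-\epsilon)/K\le\lambda$ when all $R_k<\log 2$. Hence $(\log2,\dots,\log2)$ belongs to $\CID(\epsilon,\lambda)$ but not to $\cC$.
\end{proof}

\begin{rem}
If the false-identification probability vanishes, part 1 applies to every $\epsilon<1$. On the other hand, by part 3 the strong converse fails for \emph{every} two-user channel whose capacity region is not a rectangle, already at $(\epsilon,\lambda)=(0,3/4)$. Figure~\ref{fig} summarizes the two-user results.
\end{rem}

\begin{rem}
One may require the tests to have the form $D_m=\bigcap_kD_{k,m_k}$. The codes of Section~\ref{sec_dir} have this form, so none of the results changes.
\end{rem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=4.6]
\fill[black!12] (0,0.5)--(0,0.75)--(0.5,0.25)--cycle;
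\draw[->] (0,0)--(1.1,0) node[right]{$\epsilon$};
\draw[->] (0,0)--(0,1.1) node[above]{$\lambda$};
\draw[dashed] (0,1)--(1,0);
\draw[thick] (0,0.5)--(1,0);
\draw[thick] (0,0.75)--(0.5,0.25);
\node[left] at (0,0.5){$\frac12$};
\node[left] at (0,0.75){$\frac34$};
\node[left] at (0,1){$1$};
\node[below] at (0.5,0){$\frac12$};
\node[below] at (1,0){$1$};
\node at (0.25,0.17){I};
\node at (0.11,0.54){II};
\node at (0.33,0.55){III};
\end{tikzpicture}
\caption{Two users. In region I the identification region is $\cC$ for every channel. In region III it is $[0,C_1]\times[0,C_2]$ for every channel. In region II it is $\cC$ for the Gaussian channel and the rectangle for the channel of Theorem~\ref{thm_dmc}, part 2.}
\label{fig}
\end{figure}

\section{Proofs}\label{sec_proof}
\subsection{Proof of Theorem~\ref{thm_gen}: converse}\label{sec_conv}
Resolvability arguments approximate an output distribution by the output of a few sampled input words \cite{HV93}. Truncating the information density and bounding a variance, as we do below, is also standard \cite{Steinberg,Hayashi,Oohama}. We need an additional property: the approximation must be determined by the sampled words alone, yet it must not exceed the true output density by much. We obtain this by taking a minimum of sample means, a one-sided relative of the median-of-means estimator.

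\begin{lem}\label{lem_res}
Let $V(y|x)$ be a channel density, $Q$ an input distribution, and $p(y)=\int V(y|x)Q(dx)$. For $M>0$ put
\begin{align}
\mu(y)=\int V(y|x)\,1\{V(y|x)\le Mp(y)\}\,Q(dx).
\end{align}
For all integers $J\ge2$ and $L\ge1$ there are inputs $x_{jl}$, $j\in[J]$, $l\in[L]$, such that
\begin{align}
\nu(y)=\min_{j\in[J]}\frac1L\sum_{l=1}^LV(y|x_{jl})\label{e_nu}
\end{align}
satisfies
\begin{align}
\int(\nu-p)^++\int(\mu-\nu)^+\le\frac1{J-1}+J\sqrt{\frac ML}.\label{e_res}
\end{align}
\end{lem}
\begin{proof}
Draw the $x_{jl}$ independently from $Q$, and fix $y$. If $p(y)=0$, then $\mu(y)=0$ and $\nu(y)=0$ almost surely. Assume that $0<p(y)<\infty$. The $J$ averages in \eqref{e_nu} are independent and nonnegative, with mean $p(y)$. Markov's inequality gives $\Prb[\nu(y)>tp(y)]\le t^{-J}$, so
\begin{align}
\E(\nu(y)-p(y))^+\le p(y)\int_1^\infty t^{-J}\,dt=\frac{p(y)}{J-1}.
\end{align}
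Let $\xi_j$ be the $j$th average with every term exceeding $Mp(y)$ replaced by zero. It has mean $\mu(y)$ and variance at most $Mp(y)\mu(y)/L\le Mp(y)^2/L$. Since $\nu(y)\ge\min_j\xi_j$,
\begin{align}
\E(\mu(y)-\nu(y))^+\le\sum_{j=1}^J\E|\xi_j-\mu(y)|\le Jp(y)\sqrt{M/L}.
\end{align}
Integrating over $y$ shows that \eqref{e_res} holds in expectation, and hence for some choice of the inputs.
\end{proof}

Let $R'$ be achievable, and let $0<R_k<R_k'$ for all $k$. Consider the code of blocklength $n$. Each message tuple $m$ defines a product input, and with it a heard set $\sH$ at the rates $R$. Call $m$ \emph{$k$-exceptional} if
\begin{align}
\Prb_m[\bY\in D_m,\ k\notin\sH]>\lambda_n+\frac{10}n.\label{e_exc}
\end{align}
We claim that the proportion of $k$-exceptional tuples tends to zero.

Fix the messages of all users other than $k$. Averaging over their inputs gives a channel $V$ from $\bx_k$ to $\by$ that does not depend on $m_k$. For each $m_k$, apply Lemma~\ref{lem_res} to the corresponding input distribution, with
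\begin{align}
M=e^{nR_k},\qquad J=n+1,\qquad L=\lceil n^4M\rceil .
\end{align}
Denote the resulting functions by $p_{m_k}$, $\mu_{m_k}$ and $\nu_{m_k}$. The right side of \eqref{e_res} is at most $3/n$.

In the Gaussian case, also move each sampled word to the nearest point of a fixed $n^{-2}$-net of the ball of radius $\sqrt{nP_k}$. Such a net can be chosen with $e^{O(n\log n)}$ points. We have $\|V(\cdot|\bx)-V(\cdot|\bx')\|_1\le\|\bx-\bx'\|$, so the move changes $\nu_{m_k}$ by at most $Jn^{-2}\le2/n$ in $L^1$.

For both kinds of channel we now have
\begin{align}
\int(\nu_{m_k}-p_{m_k})^++\int(\mu_{m_k}-\nu_{m_k})^+\le\frac5n.\label{e_five}
\end{align}
As $m_k$ varies, $\nu_{m_k}$ takes at most
\begin{align}
\exp\big(O(JL\,n\log n)\big)\le\exp\big(O(n^7e^{nR_k})\big)=o(N_k)\label{e_count}
\end{align}
values, uniformly in the messages of the other users. Suppose that $\nu_{m_k}=\nu_{m_k'}$ for some $m_k'\ne m_k$. Then \eqref{e_five}, used once for each of the two messages, gives
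\begin{align}
\Prb_m[\bY\in D_m,\ k\notin\sH]=\int_{D_m}\mu_{m_k}
\le\int_{D_m}\nu_{m_k}+\frac5n
\le\int_{D_m}p_{m_k'}+\frac{10}n
\le\lambda_n+\frac{10}n .
\end{align}
An exceptional message therefore shares its function $\nu$ with no other message. The claim follows from \eqref{e_count}.

For large $n$, some tuple $m$ is thus not $k$-exceptional for any $k$. Use its product input and the weight $A=1\{\bY\in D_m\}$ in \eqref{e_Lambda}. This gives $\Lambda_n(R,\epsilon_n)\le\lambda_n+10/n$. Since $\Lambda_n$ is nonincreasing and $1$-Lipschitz in its second argument, $R$ belongs to \eqref{e_gen}. Letting $R\to R'$ proves the converse. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm_gen}: achievability}\label{sec_dir}
We follow the construction of Ahlswede and Dueck \cite{AD2}, in which a long random key is followed by a short tag. The difference is that our receiver decodes only the keys of the heard users.

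Let $R$ belong to \eqref{e_gen}. Choose product inputs and weights with $\E A\ge1-\epsilon$ and $\E[A\,1\{k\notin\sH\}]\le\lambda+o(1)$. Put $\pi(S)=\Prb[\sH=S]$ and $\alpha(S)=\E[A\,|\,\sH=S]$, with $\alpha(S)=0$ if $\pi(S)=0$. Then
\begin{align}
\sum_S\pi(S)\alpha(S)\ge1-\epsilon,\qquad\sum_{S\not\ni k}\pi(S)\alpha(S)\le\lambda+o(1).\label{e_alpha}
\end{align}

\emph{Keys.} Fix $0<\gamma<\min_kR_k$ and put $M_k=\lceil e^{n(R_k-\gamma)}\rceil$. Draw independent codewords $\bx_k(u)\sim Q_k$ for $u\in[M_k]$. User $k$ picks a uniform key $U_k\in[M_k]$ and sends $\bx_k(U_k)$. The receiver forms the lists
\begin{align}
\mathcal L_k=\{u:\imath_k(\bx_k(u);\bY)>nR_k\}.
\end{align}
Averaged over the codebooks, the transmitted words have the chosen product law, and every other codeword is independent of $\bY$. By \eqref{e_markov}, with probability $1-o(1)$ no list contains a wrong key. On that event $\mathcal L_k=\{U_k\}$ for $k\in\sH$, and $\mathcal L_k$ is empty for $k\notin\sH$.

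The conditional probability of $\{\sH=S\}$ given the codebooks is an average, over key tuples, of terms in $[0,1]$ with mean $\pi(S)$. Two tuples that differ in every coordinate give independent terms. The variance of this average is therefore at most $\sum_k1/M_k$. We may thus fix codebooks for which wrong keys appear with probability $o(1)$ and $\Prb[\sH=S]=\pi(S)+o(1)$ for every $S$.

\emph{Tags.} Let $N_k=\lfloor\exp(M_k/n^2)\rfloor$. There are maps $t_{k,m_k}:[M_k]\to[n]$, indexed by $m_k\in[N_k]$, any two of which agree on at most a fraction $2/n$ of the keys. Indeed, by Hoeffding's inequality two uniformly random maps violate this with probability at most $e^{-2M_k/n^2}$, and a union bound applies.

After the key, user $k$ sends the tag $t_{k,m_k}(U_k)$. User 1 also sends an independent uniform number $\Xi\in[n]$. The users do this one at a time, each in $\lceil\sqrt n\rceil$ channel uses, while the others send fixed symbols. Since $C_k>0$, all of this is decoded with vanishing maximal error. In the Gaussian case each segment can satisfy the power constraint separately.

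\emph{Tests.} Let $\hat\sH=\{k:\mathcal L_k\ne\emptyset\}$. The receiver accepts $m$ if both of the following hold:
\begin{enumerate}
\item the decoded value of $\Xi$ is at most $n\alpha(\hat\sH)$;
\item for every $k\in\hat\sH$, the decoded tag of user $k$ equals $t_{k,m_k}(\min\mathcal L_k)$.
\end{enumerate}
The joint law of the keys, $\sH$ and $\Xi$ does not depend on the messages. If $m$ is sent, it is accepted with probability $\sum_S\pi(S)\alpha(S)+o(1)$.

Suppose instead that $m'$ is sent, with $m_k'\ne m_k$. Apart from decoding errors, $m$ can be accepted only if $t_{k,m_k}(U_k)=t_{k,m_k'}(U_k)$, or if $k\notin\sH$ and $\Xi\le n\alpha(\sH)$. This has probability at most
\begin{align}
\frac2n+\sum_{S\not\ni k}\pi(S)\alpha(S)+o(1).
\end{align}
All error terms are uniform in the messages, so \eqref{e_alpha} gives the required error probabilities. The blocklength is $n+o(n)$, and padding supplies the remaining lengths. Finally, $\frac1n\log\log N_k\to R_k-\gamma$, and $\gamma$ can be taken arbitrarily small. \hfill$\square$

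\subsection{Proof of Lemma~\ref{lem_gauss}}
Let $\phi$ be the density of $\bZ$, and let $p_k$ be the density of $\bX_k+\bZ$. Write $\imath_k=\imath_k(\bX_k;\bY)$, and define
\begin{align}
\jmath=\log\frac{\phi(\bZ)}{p(\bY)},\qquad \jmath_k=\log\frac{\phi(\bZ)}{p_k(\bX_k+\bZ)}.
\end{align}
Since $p(\by|\bx_1)=p_2(\by-\bx_1)$, and symmetrically for user 2,
\begin{align}
\imath_1=\jmath-\jmath_2,\qquad\imath_2=\jmath-\jmath_1.\label{e_id}
\end{align}
We need three estimates.

First, by the independence of the inputs,
\begin{align}
\E e^{\imath_k-\jmath_k}=\E\frac{p(\bY|\bX_1)\,p(\bY|\bX_2)}{p(\bY)\,\phi(\bZ)}=\int p(\by)\,d\by=1 .
\end{align}
Hence, with probability tending to one,
\begin{align}
\imath_k\le\jmath_k+\sqrt n.\label{e_g1}
\end{align}

Second, given $\bX_k=\bx$, the gradient of $\jmath_k$ with respect to the noise value $\mathbf z$ is
\begin{align}
\bx-\E[\bX_k\,|\,\bX_k+\bZ=\bx+\mathbf z].
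\end{align}
Its norm is at most $2\sqrt{nP_k}$. Put $g_k(\bX_k)=\E[\jmath_k|\bX_k]$. The Gaussian Poincar\'e inequality gives
\begin{align}
\E\big(\jmath_k-g_k(\bX_k)\big)^2\le4nP_k.\label{e_g2}
\end{align}

Third, we have the upper bounds
\begin{align}
\jmath\le nC_{12}+o_P(n),\qquad\jmath_k\le nC_k+o_P(n).\label{e_g3}
\end{align}
These express the strong converse for transmission; see \cite{FT}, and \cite{HY} for a treatment by second moments. We include a short proof. It is enough to prove the first bound, since the second is the case in which one user has zero power.

The matrix $\Sigma=\E[\bX_1\bX_1^\top]$ has trace at most $nP_1$. Let $\Pi$ project onto its eigenvectors with eigenvalue above $\sqrt n$, and let $\Pi^\perp=I_n-\Pi$. The rank $r$ of $\Pi$ is at most $P_1\sqrt n$, and independence gives
\begin{align}
\E\langle\bX_1,\Pi^\perp\bX_2\rangle^2=\E\big[\bX_2^\top\Pi^\perp\Sigma\,\Pi^\perp\bX_2\big]\le n^{3/2}P_2 .
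\end{align}
With $P=P_1+P_2$, it follows that
\begin{align}
\|\Pi^\perp\bY\|^2&\le nP+\|\bZ\|^2+2\langle\bX_1,\Pi^\perp\bX_2\rangle+2\langle\Pi^\perp(\bX_1+\bX_2),\bZ\rangle\nonumber\\
&=n(1+P)+O_P(n^{3/4}).
\end{align}
Let $q$ be the density of $\mathcal N\big(0,(1+P)\Pi^\perp+n\Pi\big)$. Then
\begin{align}
\log\frac{\phi(\bZ)}{q(\bY)}
&=\frac{n-r}2\log(1+P)+\frac r2\log n+\frac{\|\Pi^\perp\bY\|^2}{2(1+P)}+\frac{\|\Pi\bY\|^2}{2n}-\frac{\|\bZ\|^2}2\nonumber\\
&\le nC_{12}+o_P(n).
\end{align}
Since $\E[q(\bY)/p(\bY)]=1$, Markov's inequality now yields \eqref{e_g3}.

Part 1 of the lemma follows from \eqref{e_g1} and \eqref{e_g3}. For part 2, choose
\begin{align}
\theta_1\in(C_{12}-R_2,\,R_1),\qquad\theta_2\in(C_{12}-R_1,\,R_2),
\end{align}
and put $B_k=\{g_k(\bX_k)>n\theta_k\}$. Suppose that $\imath_1>nR_1$. By \eqref{e_g1} and \eqref{e_g2},
\begin{align}
g_1(\bX_1)\ge nR_1-o_P(n).
\end{align}
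By \eqref{e_id}, \eqref{e_g2} and \eqref{e_g3},
\begin{align}
g_2(\bX_2)\le n(C_{12}-R_1)+o_P(n).
\end{align}
Thus $B_1\cap B_2^c$ occurs, apart from an event of vanishing probability. The argument for user 2 is symmetric. \hfill$\square$

\subsection{Proof of Lemma~\ref{lem_dmc}}\label{sec_dmc}
For $T\subseteq[K]$ put $r_T=\sum_{k\in T\cap S}R_k$. Let $f_\bx(\by)$ be the indicator that $\imath_k(\bx_k;\by)>nR_k$ for all $k\in S$. By \eqref{e_markov} and independence,
\begin{align}
\int f_\bx(\by)\,Q_T(d\bx_T)\le e^{-nr_T}\quad\text{for all }\bx_{T^c},\ \by.\label{e_mass}
\end{align}
Write $Q=Q_{[K]}$ and $G=\{\bx:W_\bx(f_\bx)\ge\delta/2\}$. The hypothesis gives $Q(G)\ge\delta/2$. Let $\tilde Q=Q(\cdot|G)$ and $b=\log(2/\delta)$, so that $D(\tilde Q\|Q)\le b$. From now on the input has law $\tilde Q$, and the channel is unchanged.

\emph{From the events to mutual information.} This step uses the technique of Liu, van Handel and Verd\'u \cite{LHV}, in which a semigroup that depends on the input is dominated by an operator that does not; see also \cite[Sec.~V-C]{LO}. Let $T_{\bx,t}$ be the operator \eqref{e_semi} for $\pi=W_\bx$. Let $\sigma$ be counting measure on $\mathcal Y$, and define
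\begin{align}
\Gamma_t=\big(e^{-t}\,\mathrm{Id}+(1-e^{-t})\sigma\big)^{\otimes n},\qquad h_\bx=\Gamma_tf_\bx .
\end{align}
Then $h_\bx\ge T_{\bx,t}f_\bx$, and $\Gamma_t1\le e^{|\mathcal Y|nt}$. From \eqref{e_rhc} and \eqref{e_mass} we obtain
\begin{align}
\E\log h_\bX(\bY)\ge-\Big(1+\frac1t\Big)b,\qquad
\int h_\bx(\by)\,Q_T(d\bx_T)\le e^{-nr_T+|\mathcal Y|nt}.\label{e_two}
\end{align}
Apply the variational formula for relative entropy to $\log h$, with the reference law $Q_T\otimes P_{\bX_{T^c}\bY}$. The relative entropy that appears is
\begin{align}
D(P_{\bX\bY}\|Q_T\otimes P_{\bX_{T^c}\bY})
&=I(\bX_T;\bY|\bX_{T^c})+D(\tilde Q\|Q_T\otimes\tilde Q_{T^c})\nonumber\\
&\le I(\bX_T;\bY|\bX_{T^c})+b .
\end{align}
Taking $t=n^{-1/2}$ in \eqref{e_two} therefore gives, for every $T$,
\begin{align}
nr_T\le I(\bX_T;\bY|\bX_{T^c})+2b+(|\mathcal Y|+b)\sqrt n.\label{e_fano}
\end{align}

\emph{Wringing.} Under $\tilde Q$ the users may be dependent. We remove the dependence by conditioning on a few coordinates, as in \cite{Dueck,Ahlswede}. Let $X_{(i)}\in\mathcal X=\prod_k\mathcal X_k$ be the tuple of inputs at time $i$. Let $s=\lceil\sqrt n\rceil$, and let $J_1,\dots,J_s$ be independent uniform times in $[n]$, independent of $(\bX,\bY)$. Put
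\begin{align}
V_l=(J_1,X_{(J_1)},\dots,J_{l-1},X_{(J_{l-1})}),\qquad U_l=(V_l,J_l).
\end{align}
Let $\tilde\rho_l$ and $\rho_l$ be the conditional laws of $X_{(J_l)}$ given $U_l$ under $\tilde Q$ and $Q$, respectively. Conditioning on $U_l$ restricts each user's word separately, so $\rho_l$ is a product distribution over the users. The chain rule and data processing give
\begin{align}
\sum_{l=1}^s\E D(\tilde\rho_l\|\rho_l)\le D(\tilde Q\|Q)\le b .
\end{align}
Fix an index $l$ with $\E D(\tilde\rho_l\|\rho_l)\le b/s$.

For a distribution $\rho$ on $\mathcal X$, let $\mathcal I_T(\rho)$ be the single-letter quantity $I(X_T;Y|X_{T^c})$ with input $\rho$. Since the channel is memoryless,
\begin{align}
I(\bX_T;\bY|\bX_{T^c})&\le s\log|\mathcal X|+I(\bX_T;\bY|\bX_{T^c},V_l)\nonumber\\
&\le s\log|\mathcal X|+n\,\E\,\mathcal I_T(\tilde\rho_l).
\end{align}
The function $\mathcal I_T$ is uniformly continuous. By Pinsker's inequality, replacing $\tilde\rho_l$ by $\rho_l$ changes the last expectation by $o(1)$. Combining this with \eqref{e_fano}, we find $\eta_n\to0$ such that
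\begin{align}
r_T\le\E\,\mathcal I_T(\rho_l)+\eta_n\quad\text{for all }T\subseteq[K].
\end{align}
The expectations on the right are the bounds \eqref{e_cap} for the time-sharing variable $U_l$ and the product inputs $\rho_l$. Hence the vector with entries $(R_k-\eta_n)^+$ on $S$ and zero elsewhere belongs to $\cC$. Since $\cC$ is closed, the lemma follows. \hfill$\square$

\section{Discussion}\label{sec_dis}
The strong converse for identification has two sources. Resolvability forces each user separately to be heard with positive probability whenever $\epsilon+\lambda<1$. The strong converse for transmission then applies only if all users are heard together. Condition \eqref{e_thr} is exactly what guarantees this on every channel.

We have not found a single-letter description of $\CID(\epsilon,\lambda)$ for a general two-user discrete channel in region II of Figure~\ref{fig}, or for $K\ge3$ beyond \eqref{e_thr}. In those ranges Theorem~\ref{thm_gen} gives the region only in $n$-letter form. The answer there depends on how well the users can arrange to be heard in turn without communicating. On the Gaussian channel each of two users can be heard a quarter of the time at rates above the sum capacity, and on the channel of Theorem~\ref{thm_dmc}, part 2, half of the time. Computing this fraction from a given channel remains open.

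\begin{thebibliography}{99}
\bibitem{AD} R.~Ahlswede and G.~Dueck, ``Identification via channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~35, no.~1, 1989.
\bibitem{HV92} T.~S. Han and S.~Verd\'u, ``New results in the theory of identification via channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~38, no.~1, 1992.
\bibitem{HV93} T.~S. Han and S.~Verd\'u, ``Approximation theory of output statistics,'' \emph{IEEE Trans. Inf. Theory}, vol.~39, no.~3, 1993.
\bibitem{Steinberg} Y.~Steinberg, ``New converses in the theory of identification via channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~44, no.~3, 1998.
\bibitem{Hayashi} M.~Hayashi, ``General nonasymptotic and asymptotic formulas in channel resolvability and identification capacity and their application to the wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~4, 2006.
\bibitem{Oohama} Y.~Oohama, ``Converse coding theorems for identification via channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~2, 2013.
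\bibitem{Watanabe} S.~Watanabe, ``Minimax converse for identification via channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~1, 2022.
\bibitem{Dueck} G.~Dueck, ``The strong converse to the coding theorem for the multiple-access channel,'' \emph{J. Combin. Inform. System Sci.}, vol.~6, 1981.
\bibitem{Ahlswede} R.~Ahlswede, ``An elementary proof of the strong converse theorem for the multiple-access channel,'' \emph{J. Combin. Inform. System Sci.}, vol.~7, 1982.
\bibitem{FT} S.~L. Fong and V.~Y.~F. Tan, ``A proof of the strong converse theorem for Gaussian multiple access channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~8, 2016.
\bibitem{OohamaMAC} Y.~Oohama, ``Converse coding theorems for identification via multiple access channels,'' preprint.
\bibitem{MOS} E.~Mossel, K.~Oleszkiewicz, and A.~Sen, ``On reverse hypercontractivity,'' \emph{Geom. Funct. Anal.}, vol.~23, no.~3, 2013.
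\bibitem{LHV} J.~Liu, R.~van Handel, and S.~Verd\'u, ``Second-order converses via reverse hypercontractivity,'' arXiv:1812.10129.
\bibitem{VH} S.~Verd\'u and T.~S. Han, ``A general formula for channel capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~40, no.~4, 1994.
\bibitem{AD2} R.~Ahlswede and G.~Dueck, ``Identification in the presence of feedback---a discovery of new capacity formulas,'' \emph{IEEE Trans. Inf. Theory}, vol.~35, no.~1, 1989.
\bibitem{HY} T.~S. Han and H.~Yagi, ``Information-spectrum methods for multiple-access channels---Part III: The strong converse in the $K$-user Gaussian case,'' arXiv:2611.16664.
\bibitem{LO} J.~Liu and A.~\"Ozg\"ur, ``Capacity upper bounds for the relay channel via reverse hypercontractivity,'' arXiv:1811.11303.
\end{thebibliography}

\end{document}
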